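\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nw}{N_{\mathrm{weak}}}

\begin{document}
\title[Two-weight bounds for reverse fractional integrals]{Two-weight bounds with optimal constants for reverse fractional integral operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $s>n$ and let $I_s$ be convolution with $|x|^{s-n}$ on $\R^n$. We characterize the inequality
\[
\|I_s(f\sigma)\|_{L^q(\omega)}\ge N\|f\|_{L^p(\sigma)},\qquad f\ge0,
\]
for arbitrary locally finite measures $\sigma,\omega$ and all nonzero exponents $p<1$, $q\in\R$. The best constant satisfies
\[
\min\{2^{-1},2^{(n-s)/2}\}\,T\le N\le T,\qquad T=\inf_U\|U\|_{L^q(\omega)}\|U\|_{L^{p'}(\sigma)},
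\]
where $U$ runs over the functions $(t+|x-z|^2/t)^{(s-n)/2}$. Neither constant can be improved uniformly in the exponents. This contains the one-weight theorem of Huang and Tang. We also obtain the sharp one-weight weak-type bound and the exact range of the reverse Stein--Weiss inequality.

At $p=1$, we show that the factor $n/s$ in the $A_1$ estimate of Huang and Tang can be replaced by $1$ if and only if $s\ge n+1$, and we find the best factor for every $s$ when $n=1$.
\end{abstract}

\maketitle

\section{Introduction}
For $0<\alpha<n$, the fractional integral operator on $\R^n$ is, up to a normalizing factor,
\[
I_\alpha f(x)=\int_{\R^n}|x-y|^{\alpha-n}f(y)\,dy .
\]
Its one-weight inequalities were characterized by Muckenhoupt and Wheeden~\cite{MW}, and the sharp dependence on the weight was found by Lacey, Moen, P\'erez and Torres~\cite{LMPT}. Sawyer~\cite{Sawyer} solved the two-weight problem by testing conditions. For $p<q$, Sawyer and Wheeden~\cite{SW}, using an idea of Gabidzashvili and Kokilashvili, replaced testing by a Muckenhoupt condition with tails.

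\vskip0.2cm
\textbf{Theorem A.} \textit{Let $1<p<q<\infty$ and let $\sigma,\omega$ be weights. Then $f\mapsto I_\alpha(f\sigma)$ is bounded from $L^p(\sigma)$ to $L^q(\omega)$ if and only if}
\[
\sup_{z,r}\ r^{n-\alpha}\big\|(r+|\cdot-z|)^{\alpha-n}\big\|_{L^q(\omega)}\big\|(r+|\cdot-z|)^{\alpha-n}\big\|_{L^{p'}(\sigma)}<\infty .
\]
\vskip0.2cm

When the order exceeds the dimension, the kernel grows and the inequalities change direction. For $s>n$ we write
\[
\lambda=s-n,\qquad I_s\mu(x)=\int_{\R^n}|x-y|^{\lambda}\,d\mu(y),\qquad I_sf=I_s(f\,dy).
\]
The reverse Hardy--Littlewood--Sobolev inequality is due to Beckner~\cite{Beckner} and to Dou and Zhu~\cite{DZ}; see also \cite{NN,CDDFH,GPX}. Chen, Liu, Lu and Tao~\cite{CLLT} proved it with power weights of nonnegative exponents, and Kassymov, Ruzhansky and Suragan~\cite{KRS} carried this over to homogeneous groups. Unweighted endpoint estimates were studied by Huang, Tang and Zhang~\cite{HTZ}.

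General weights were treated recently by Huang and Tang~\cite{HT}. Put $p'=p/(p-1)$, let $v_n$ be the volume of the unit ball, and set
\[
[w]_{p,q}=\sup_B\Big(\frac1{|B|}\int_Bw^{-p'}\Big)^{-1/p'}\Big(\frac1{|B|}\int_Bw^{q}\Big)^{-1/q}.
\]
The negative-exponent norms below are recalled in Section~\ref{sec:prelim}.

\vskip0.2cm
\textbf{Theorem B} (\cite{HT})\textbf{.} \textit{Let $n/s<p<1$ and $1/q=1/p-s/n$. The best constant $C_*(w)$ in $\|I_sf\|_{L^q(w^q)}\ge C\|f\|_{L^p(w^p)}$, $f\geq 0$, is positive exactly when $[w]_{p,q}<\infty$. In that case
\begin{equation}\label{eq:HTmixed}
\begin{split}
C_*(w)&\gtrsim[w]_{p,q}^{-1}\min\big\{[w^{-p'}]_{A_\infty}^{1/q},[w^q]_{A_\infty}^{1/p'}\big\}\\
&\gtrsim[w]_{p,q}^{-1-\max\{p'/q,\,q/p'\}},
\end{split}
\end{equation}
and the last exponent is sharp. For $p=1$, $q=n/(n-s)$ and $w^q\in A_1$,
\begin{equation}\label{eq:A1}
\|I_sf\|_{L^{q,\infty}(w^q)}\ge\kappa\,v_n^{1/q}\,[w^q]_{A_1}^{1/q}\,\|f\|_{L^1(w)}
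\end{equation}
holds with $\kappa=n/s$.}
\vskip0.2cm

Theorem B concerns one weight and exponents on the Sobolev line. It gives a lower bound for $C_*(w)$, which for a given weight can be far from the true value. It is also observed in \cite{HT} that $n/s$ is not the best factor for $n=1$, $s=2$, $w\equiv1$. This leads to two questions.
\begin{enumerate}
\item For which pairs of weights and which exponents does the reverse inequality hold, and how large is its best constant for each pair?
\item What is the best factor $\kappa$ in \eqref{eq:A1}?
\end{enumerate}

Unless stated otherwise, a \emph{measure} is a nonzero positive Borel measure on $\R^n$ that is finite on compact sets. For measures $\sigma,\omega$, define
\[
N=N(\sigma,\omega)=\inf\big\{\|I_s(f\sigma)\|_{L^q(\omega)}:\ f\ge0,\ \|f\|_{L^p(\sigma)}=1\big\}.
\]
For $d\sigma=w_1^{-p'}dx$ and $d\omega=w_2^qdx$, this is the best constant in the two-weight inequality $\|I_sf\|_{L^q(w_2^q)}\ge C\|f\|_{L^p(w_1^p)}$. For $z\in\R^n$ and $t>0$, put
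\[
U_{z,t}(x)=\Big(\frac{t^2+|x-z|^2}{t}\Big)^{\lambda/2},\qquad
T=\inf_{z,t}\|U_{z,t}\|_{L^q(\omega)}\|U_{z,t}\|_{L^{p'}(\sigma)} .
\]
Any two of the functions $U_{z,t}$ are comparable, so the finiteness of the two factors does not depend on $(z,t)$. If a factor is infinite we set $T=\infty$; this cannot happen when $0<p<1$ and $q<0$. Finally, let
\[
c_\lambda=\min\{2^{-1},2^{-\lambda/2}\}.
\]
The main theorem answers the first question.

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $s>n$, and let $p<1$ and $q\in\R$ be nonzero. For all measures $\sigma$ and $\omega$,
\begin{equation}\label{eq:main}
c_\lambda\,T\le N\le T .
\end{equation}
The two constants are optimal in the following sense.
\begin{itemize}
\item[(a)] For all $n,s,p,q$ there is a pair with $0<N=T<\infty$.
\item[(b)] For each $n$ and $s$, no constant larger than $c_\lambda$ works for all $0<p<1$ and $q<0$.
\item[(c)] For each $\lambda\ge2$, $0<p<1$ and $q<0$, no constant larger than $c_\lambda$ works in all dimensions.
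\end{itemize}
\end{theorem}

\begin{remark}
No relation between $p$, $q$ and $s$ is assumed, and the measures may be singular or nondoubling. For $s\le n+2$, the theorem determines the best constant of every such inequality within a factor $2$. For Lebesgue measure, $s=n+2$ and $p'=q=-n$, the lower bound equals $(2\pi)^{-1}(\Gamma(n)/\Gamma(n/2))^{2/n}$, which is the known sharp constant~\cite{DZ}. The exponents $p\ge1$ are discussed in Remark~\ref{rem:p1}. We do not determine the smallest value of $N/T$ for every fixed choice of $n,s,p,q$.
\end{remark}

The next theorem states the condition in terms of balls and includes the weak type. For $0<p<1$ and $q<0$ we always write
\[
a=-p'>0,\qquad b=-q>0 .
\]
Let $\Nw$ be defined like $N$, with $L^{q,\infty}(\omega)$ in place of $L^q(\omega)$, and put
\begin{align*}
H&=\sup_{z,r}\ \omega(B(z,r))^{1/b}\Big(\int\frac{d\sigma(y)}{(r+|y-z|)^{\lambda a}}\Big)^{1/a},\\
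H^*&=\sup_{z,r}\ \sigma(B(z,r))^{1/a}\Big(\int\frac{d\omega(x)}{(r+|x-z|)^{\lambda b}}\Big)^{1/b},
\end{align*}
where $0\cdot\infty=0$.

\begin{theorem}\label{thm:tails}
Let $s>n$, $0<p<1$ and $q<0$. For all measures $\sigma$ and $\omega$,
\[
\frac{c_\lambda}{H}\le\Nw\le\frac1H,\qquad
\frac{2^{-\lambda-1/a-1/b}\,c_\lambda}{\max\{H,H^*\}}\le N\le\frac1{\max\{H,H^*\}} .
\]
\end{theorem}

\begin{remark}
The tails cannot be dropped. Let $1/a+1/b=\lambda/n$, $d\sigma=e^{-|x|}dx$ and $d\omega=(1+|x|)^{\lambda b-n}dx$. Treating $2r\ge1+|z|$ and $2r<1+|z|$ separately, one finds $\sigma(B)^{1/a}\omega(B)^{1/b}\lesssim r^\lambda$ for all $B=B(z,r)$. However, $H^*=\infty$.
\end{remark}

For one weight, Theorem~\ref{thm:tails} gives back the characterization and the sharp power in Theorem B. It also shows that the $A_\infty$ factors in \eqref{eq:HTmixed} can be superfluous (Remark~\ref{rem:one}). For the weak type it gives the following bound, whose exponent is better than the strong one when $p>2n/(n+s)$.

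\begin{theorem}\label{thm:weak}
Let $n/s<p<1$, $1/q=1/p-s/n$, and $0<w<\infty$ almost everywhere. The inequality $\|I_sf\|_{L^{q,\infty}(w^q)}\ge C\|f\|_{L^p(w^p)}$ holds for some $C>0$ and all $f\ge0$ if and only if $[w]_{p,q}<\infty$. One may take
\[
C=c_{n,s,p}\,[w]_{p,q}^{-\frac{p(s-n)}{sp-n}},
\]
and the exponent is sharp.
\end{theorem}

Power weights can now be classified completely.

\begin{corollary}\label{cor:SW}
Let $\lambda>0$, $0<p,q'<1$ and $\alpha,\beta\in\R$. There is $C>0$ with
\[
\iint|x|^\alpha g(x)\,|x-y|^\lambda f(y)\,|y|^\beta\,dx\,dy\ge C\|f\|_{L^p}\|g\|_{L^{q'}}
\]
for all $f,g\ge0$ if and only if
\begin{equation}\label{eq:SW}
\alpha<\frac nb,\qquad\beta<\frac na,\qquad\alpha+\beta\ge0,\qquad\lambda+\alpha+\beta=\frac na+\frac nb .
\end{equation}
\end{corollary}

The case $\alpha,\beta\ge0$ is in \cite{CLLT}, and the case $\alpha+\beta=0$ is in \cite{HT}. Ng\^o~\cite{Ngo} suspected that the sign restrictions of \cite{CLLT} are unnecessary, and the corollary confirms this.

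For the second question, we prove an estimate of Fefferman--Stein type. Let $M\omega(y)=\sup_{B\ni y}\omega(B)/|B|$ be the uncentered maximal function, and put
\[
\kappa_{n,\lambda}=\begin{cases}
1,&\lambda\ge1,\\[1mm]
\pi^{-1/2}\,\Gamma\big(\frac{1+\lambda}2\big)\Gamma\big(1-\frac\lambda2\big),&\lambda<1,\ n=1,\\[1mm]
\max\{n/s,\,2^{\lambda-1}\},&\lambda<1,\ n\ge2 .
\end{cases}
\]

\begin{theorem}\label{thm:end}
Let $s>n$ and $q=n/(n-s)$. For every measure $\omega$ and every $f\ge0$,
\begin{equation}\label{eq:FS}
\|I_sf\|_{L^{q,\infty}(\omega)}\ge\kappa_{n,\lambda}\,v_n^{1/q}\int_{\R^n}f\,(M\omega)^{1/q}\,dy .
\end{equation}
In particular, \eqref{eq:A1} holds with $\kappa=\kappa_{n,\lambda}$. This factor is the best possible in \eqref{eq:A1} if $s\ge n+1$ or $n=1$. If $s<n+1$, then \eqref{eq:A1} is false with $\kappa=1$, in every dimension.
\end{theorem}

The exact factor remains undetermined for $n\ge2$ and $n<s<n+1$. No novelty is claimed for the unweighted case of Theorem~\ref{thm:end}; compare \cite{HTZ}.

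The main step is Lemma~\ref{lem:key}, which traps every potential $I_s\mu$ between two multiples of one function $U_{z,t}$. That function is selected by Hersch's center-of-mass normalization~\cite{Hersch}, which Frank and Lieb~\cite{FL} used for the Hardy--Littlewood--Sobolev inequality. A related pointwise lower bound, for symmetric decreasing functions and with a dimensional constant, appears in Guo, Pu and Xia~\cite{GPX}. The equivalence of one two-tailed condition with two one-tailed conditions is familiar from the direct theory~\cite{SW}.

Below, $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $n$ and the exponents, and $X\approx Y$ means $X\lesssim Y\lesssim X$. Balls are closed unless stated otherwise.

Section~\ref{sec:prelim} contains the duality formula and the pointwise lemma. Section~\ref{sec:nec} proves that the tail conditions are necessary. Theorem~\ref{thm:main} is proved in Section~\ref{sec:strong}. Section~\ref{sec:weak} proves Theorems~\ref{thm:tails} and~\ref{thm:weak} and Corollary~\ref{cor:SW}, and Section~\ref{sec:end} is devoted to the endpoint.

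\section{Preliminaries}\label{sec:prelim}
For $h\ge0$ and $q\ne0$, set $\|h\|_{L^q(\omega)}=(\int h^q\,d\omega)^{1/q}$, with $0^q=\infty$ and $\infty^q=0$ for negative powers. For $q<0$, set
\[
\|h\|_{L^{q,\infty}(\omega)}=\inf_{\tau>0}\tau\,\omega(\{h<\tau\})^{1/q}.
\]
Both quantities are positively homogeneous and nondecreasing in $h$. Chebyshev's inequality gives $\|h\|_{L^q(\omega)}\le\|h\|_{L^{q,\infty}(\omega)}$.

We use the standard duality formula for exponents below $1$; compare \cite[Section 2]{HT}.

\begin{lemma}\label{lem:dual}
Let $\sigma\neq0$ be $\sigma$-finite, let $p<1$ be nonzero, and let $0<h<\infty$. Then
\[
\inf\Big\{\int hf\,d\sigma:\ f\ge0,\ \|f\|_{L^p(\sigma)}=1\Big\}=\|h\|_{L^{p'}(\sigma)}.
\]
\end{lemma}
\begin{proof}
The reverse H\"older inequality gives ``$\ge$''. If $\int h^{p'}d\sigma<\infty$, a multiple of $h^{p'-1}$ gives equality. If the integral is infinite and $p<0$, the right side is infinite and we are done. If it is infinite and $0<p<1$, use multiples of $h^{p'-1}\chi_{E_j}$, where $\int_{E_j}h^{p'}d\sigma$ is finite and tends to infinity.
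\end{proof}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
(r+d)^2\le\frac{(t^2+r^2)(t^2+d^2)}{t^2}\qquad(r,d\ge0,\ t>0).
\end{equation}
Taking $r=|x-z|$ and $d=|y-z|$, we obtain
\begin{equation}\label{eq:chord}
|x-y|^\lambda\le U_{z,t}(x)\,U_{z,t}(y).
\end{equation}
The next lemma says that, for a suitable $(z,t)$, this inequality can be reversed on average in $y$, for all $x$ at once.

\begin{lemma}\label{lem:key}
Let $\mu$ be a measure with $\int(1+|y|)^\lambda d\mu<\infty$ that is not concentrated at one point. There is a function $U=U_{z,t}$ such that, for all $x\in\R^n$,
\[
c_\lambda\,U(x)\int U\,d\mu\le I_s\mu(x)\le\max\{2^{-1},2^{-\lambda/2}\}\,U(x)\int U\,d\mu .
\]
\end{lemma}
\begin{proof}
The function $J(z,t)=\int U_{z,t}\,d\mu$ is $C^1$ on $\R^n\times(0,\infty)$ and may be differentiated under the integral sign. It satisfies
\[
J(z,t)\ge t^{\lambda/2}\mu(\R^n),\qquad J(z,t)\ge t^{-\lambda/2}I_s\mu(z).
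\]
The potential $I_s\mu$ is continuous and tends to infinity at infinity. It is positive everywhere because $\mu$ is not a point mass. So on a sublevel set of $J$, the first bound keeps $t$ bounded, and the second then keeps $z$ bounded and $t$ away from $0$. Hence $J$ attains its minimum at some $(z,t)$.

Fix this point and write
\[
Q(y)=\frac{t^2+|y-z|^2}t,\qquad d\tilde\mu=Q^{\lambda/2-1}d\mu,\qquad m=\tilde\mu(\R^n).
\]
The equations $\nabla_zJ=0$ and $\partial_tJ=0$ read
\[
\int(y-z)\,d\tilde\mu(y)=0,\qquad\int|y-z|^2\,d\tilde\mu(y)=t^2m .
\]
Therefore $J=\int Q\,d\tilde\mu=2tm$, and for every $x$,
\begin{equation}\label{eq:half}
\int|x-y|^2\,d\tilde\mu(y)=m\,(|x-z|^2+t^2)=\tfrac12\,J\,Q(x).
\end{equation}

Consider the probability measure $dP=J^{-1}Q\,d\tilde\mu=J^{-1}U\,d\mu$ and the function $k(y)=|x-y|^2/(Q(x)Q(y))$. By \eqref{eq:chord} and \eqref{eq:half}, we have $0\le k\le1$ and $\int k\,dP=\frac12$. Moreover,
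\[
I_s\mu(x)=J\,U(x)\int k^{\lambda/2}\,dP .
\]
If $\lambda\le2$, the last integral is at least $\frac12$ because $k^{\lambda/2}\ge k$, and at most $2^{-\lambda/2}$ by Jensen's inequality. If $\lambda\ge2$, both inequalities are reversed.
\end{proof}

\begin{remark}
With worse constants, the lemma needs no Euclidean structure. Let $D$ be a measurable quasi-metric, so that $D(x,y)\le A(D(x,z)+D(z,y))$, and put $U_{z,t}=t^{-1/2}(t+D(\cdot,z))$. Then $D(x,y)\le A\,U_{z,t}(x)U_{z,t}(y)$.

Let $\mu$ be a probability measure with finite potential $\Phi=\int D(\cdot,y)\,d\mu(y)$ and $\iint D\,d\mu\,d\mu>0$. Then $2A\inf\Phi\ge\iint D\,d\mu\,d\mu>0$, so we can choose $z$ with $t:=\Phi(z)\le2\inf\Phi$. Since $D(x,z)\le A(\Phi(x)+\Phi(z))\le3A\Phi(x)$,
\[
U_{z,t}(x)\int U_{z,t}\,d\mu=2\big(t+D(x,z)\big)\le(4+6A)\,\Phi(x).
\]
This applies, for instance, to the kernels on homogeneous groups considered in \cite{KRS}.
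\end{remark}

\section{Necessity of the tail conditions}\label{sec:nec}
The upper bounds do not require local finiteness.

\begin{proposition}\label{prop:nec}
Let $\sigma$ and $\omega$ be nonzero $\sigma$-finite Borel measures, and let $p<1$ and $q$ be nonzero. Then $N\le T$. If $0<p<1$ and $q<0$, then also
\[
N\le\Nw\le1/H,\qquad N\le1/H^* .
\]
\end{proposition}
\begin{proof}
For the first claim we may assume $T<\infty$. By \eqref{eq:chord},
\[
\|I_s(f\sigma)\|_{L^q(\omega)}\le\|U_{z,t}\|_{L^q(\omega)}\int U_{z,t}f\,d\sigma .
\]
Taking the infimum over $f$ by Lemma~\ref{lem:dual}, and then over $(z,t)$, gives $N\le T$.

Now let $0<p<1$, $q<0$, and let $B=B(z,r)$ have $\omega(B)>0$. On $B$ we have $I_s(f\sigma)\le\tau_0:=\int(r+|y-z|)^\lambda f\,d\sigma$. If $\tau_0<\infty$, letting $\tau\downarrow\tau_0$ in the definition of the weak norm gives
\[
\|I_s(f\sigma)\|_{L^{q,\infty}(\omega)}\le\tau_0\,\omega(B)^{-1/b}.
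\]
By Lemma~\ref{lem:dual}, the infimum of $\tau_0$ over normalized $f$ is $\|(r+|\cdot-z|)^\lambda\|_{L^{-a}(\sigma)}$. Hence $\Nw\le1/H$.

Finally, let $E\subset B(z,r)$ satisfy $0<\sigma(E)<\infty$, and take $f=\sigma(E)^{-1/p}\chi_E$. Then $I_s(f\sigma)(x)\le\sigma(E)^{-1/a}(r+|x-z|)^\lambda$. Taking the $L^q(\omega)$ norm and letting $E$ exhaust the ball, we get $N\le1/H^*$.
\end{proof}

Restricting the integral in the definition of $H$ to the ball gives
\begin{equation}\label{eq:simple}
\sigma(B(z,r))^{1/a}\,\omega(B(z,r))^{1/b}\le(2r)^\lambda H .
\end{equation}
So for $0<p<1$ and $q<0$, the condition $\Nw>0$ forces both measures to be locally finite. In this range our standing assumption loses nothing.

\section{Strong-type bounds and optimality of the constants}\label{sec:strong}
Throughout this section $V=U_{0,1}=(1+|x|^2)^{\lambda/2}$.

\begin{proof}[Proof of \eqref{eq:main}]
By Proposition~\ref{prop:nec}, only the lower bound remains. Let $f\ge0$ satisfy $\|f\|_{L^p(\sigma)}=1$.

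\emph{Step 1: the case $T=\infty$.} Suppose $\|V\|_{L^q(\omega)}=\infty$, which forces $q>0$. Since $I_s(f\sigma)(x)$ is at least a positive multiple of $|x|^\lambda$ for large $|x|$, and $\omega$ is locally finite, $\|I_s(f\sigma)\|_{L^q(\omega)}=\infty$.

Suppose instead that $\|V\|_{L^{p'}(\sigma)}=\infty$, which forces $p<0$ and $0<p'<1$. For every $R$, H\"older's inequality gives
\[
\infty=\int_{|y|>R}V^{p'}d\sigma\le\Big(\int_{|y|>R}Vf\,d\sigma\Big)^{p'},
\]
so $I_s(f\sigma)\equiv\infty$. In both cases $N=\infty$. From now on both norms of $V$ are finite.

\emph{Step 2: truncation.} Put
\[
f_j=\min\{f,j\}\chi_{B(0,j)}\quad\text{if }p>0,\qquad f_j=\min\{f,jV^{p'-1}\}\quad\text{if }p<0 .
\]
Then $f_j\le f$ and $\int Vf_j\,d\sigma<\infty$. Also $\|f_j\|_{L^p(\sigma)}\to1$. For $p>0$ this follows from monotone convergence, and for $p<0$ from dominated convergence, since $f_j^p\le f^p+V^{p'}$. By monotonicity and homogeneity we may therefore assume that $\mu=f\sigma$ satisfies $\int V\,d\mu<\infty$.

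\emph{Step 3: the estimate.} If $\mu$ is not a point mass, Lemmas~\ref{lem:key} and~\ref{lem:dual} give
\[
\|I_s\mu\|_{L^q(\omega)}\ge c_\lambda\|U\|_{L^q(\omega)}\int Uf\,d\sigma\ge c_\lambda\|U\|_{L^q(\omega)}\|U\|_{L^{p'}(\sigma)}\ge c_\lambda T .
\]
If $\mu=m\delta_z$, the functions $U_{z,t}(x)\int U_{z,t}\,d\mu=m(t^2+|x-z|^2)^{\lambda/2}$ have $L^q(\omega)$ norm at least $T$, by Lemma~\ref{lem:dual}. They decrease to $I_s\mu$ as $t\downarrow0$. Monotone convergence for $q<0$, or dominated convergence for $q>0$, gives $\|I_s\mu\|_{L^q(\omega)}\ge T$.
\end{proof}

\begin{remark}\label{rem:p1}
For $p=1$, replace $\|f\|_{L^p(\sigma)}$ by $\int fw\,d\sigma$, where $0<w<\infty$, and replace $\|U\|_{L^{p'}(\sigma)}$ by the $\sigma$-essential infimum of $U/w$. Lemma~\ref{lem:dual} remains true, and the same proof gives \eqref{eq:main}.

For $p>1$ and nonatomic $\sigma$, normalized indicators of small subsets of a fixed ball make $\int Vf\,d\sigma$ arbitrarily small. By \eqref{eq:chord}, $N=0$ whenever $\|V\|_{L^q(\omega)}<\infty$.
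\end{remark}

We turn to optimality.

\begin{proof}[Proof of \textup{(a)}, \textup{(b)} and \textup{(c)}]
(a) Take $\sigma=\delta_y$ and $\omega=\delta_x$ with $x\neq y$. Then $N=|x-y|^\lambda$ and $T\le\lim_{t\to0}U_{y,t}(x)U_{y,t}(y)=N$.

(b) Fix a unit vector $e$ and $0<\theta<\pi/4$. Let $x_i=(\tan\theta_i)\,e$, where
\[
\theta_1=\frac\pi4,\qquad\theta_2=-\frac\pi4,\qquad\theta_3=\frac\pi4-\theta,\qquad\theta_4=-\frac\pi4-\theta .
\]
The numbers $k_{ij}=|x_i-x_j|^\lambda/(V(x_i)V(x_j))$ equal $|\sin(\theta_i-\theta_j)|^\lambda$. Thus
\[
k_{12}=k_{34}=1,\qquad k_{13}=k_{24}=\sin^\lambda\theta,\qquad k_{14}=k_{23}=\cos^\lambda\theta .
\]
For $a>0$, take $p=a/(1+a)$, $q=-a$ and
\[
\sigma=\frac12\sum_{i=1,2}V(x_i)^a\delta_{x_i},\qquad\omega=\frac12\sum_{j=3,4}V(x_j)^a\delta_{x_j}.
\]
The function $f=V^{-1-a}$ has $\|f\|_{L^p(\sigma)}=1$, and at $x_3$ and $x_4$ we have $I_s(f\sigma)=\frac12(\sin^\lambda\theta+\cos^\lambda\theta)V$. Since $\|V\|_{L^q(\omega)}=1$,
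\[
N\le\tfrac12(\sin^\lambda\theta+\cos^\lambda\theta).
\]

Given $U=U_{z,t}$, put $r_i=U(x_i)/V(x_i)$, so that $r_ir_j\ge k_{ij}$ by \eqref{eq:chord}. We have
\[
\big(\|U\|_{L^q(\omega)}\|U\|_{L^{p'}(\sigma)}\big)^{-a}=\frac14\sum_{i=1,2}\ \sum_{j=3,4}(r_ir_j)^{-a}.
\]
Each term is at most $L=(\sin\theta)^{-\lambda a}$. The terms indexed by $13$ and $24$ have product $(r_1r_2r_3r_4)^{-a}\le1$, so their sum is at most $L+L^{-1}$. The same holds for $14$ and $23$. Therefore
\[
T\ge\big(\cosh(\lambda a\log\sin\theta)\big)^{-1/a},
\]
and the right side tends to $1$ as $a\to0$. So a constant valid for all exponents is at most $\frac12(\sin^\lambda\theta+\cos^\lambda\theta)$. Letting $\theta\to0$ gives $\frac12$, and letting $\theta\to\pi/4$ gives $2^{-\lambda/2}$.

(c) Take $n$ so large that $a,b\le2n/\lambda$. Let $P$ be the probability measure with density proportional to $(1+|x|^2)^{-n}$, and put $\sigma=V^aP$, $\omega=V^bP$. Since $\int U_{z,t}^{-2n/\lambda}dx$ does not depend on $(z,t)$, Jensen's inequality gives
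\[
\|U_{z,t}\|_{L^{-a}(\sigma)}=\|U_{z,t}/V\|_{L^{-a}(P)}\ge\|U_{z,t}/V\|_{L^{-2n/\lambda}(P)}=1 .
\]
The same holds for $\omega$, so $T\ge1$. Stereographic projection carries $P$ to the normalized measure $d\eta$ on $S^n$, and $|x-y|^\lambda/(V(x)V(y))$ to $((1-\xi\cdot\eta)/2)^{\lambda/2}$. Testing with $f=V^{-1-a}$, we find
\[
N\le\int_{S^n}\Big(\frac{1-\eta_1}2\Big)^{\lambda/2}d\eta .
\]
Since $\int_{S^n}\eta_1^2\,d\eta=1/(n+1)$, the right side tends to $2^{-\lambda/2}$ as $n\to\infty$.
\end{proof}

\section{Weak-type bounds and one-weight estimates}\label{sec:weak}
\begin{proof}[Proof of Theorem~\ref{thm:tails}]
The upper bounds are in Proposition~\ref{prop:nec}.

For the weak type, let $\|f\|_{L^p(\sigma)}=1$ and $\mu=f\sigma$. By truncation we may assume $\int(1+|y|)^\lambda d\mu<\infty$. Suppose that $E=\{I_s\mu<\tau\}$ has positive $\omega$-measure. We claim that $E$ lies in a ball $B(z,r)$ with
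\begin{equation}\label{eq:level}
\tau\ge c_\lambda\int(r+|y-z|)^\lambda d\mu(y).
\end{equation}
If $\mu=m\delta_z$, take $r=(\tau/m)^{1/\lambda}$. Otherwise take $U=U_{z,t}$ from Lemma~\ref{lem:key}. Then $E$ is contained in $\{c_\lambda U\int U\,d\mu<\tau\}$. This is an open ball centered at $z$, whose radius $r$ satisfies
\[
\tau=c_\lambda\Big(\frac{t^2+r^2}t\Big)^{\lambda/2}\int U\,d\mu ,
\]
and \eqref{eq:level} follows from \eqref{eq:CS}. By \eqref{eq:level} and Lemma~\ref{lem:dual},
\[
\tau\,\omega(E)^{1/q}\ge c_\lambda\,\omega(B(z,r))^{-1/b}\,\|(r+|\cdot-z|)^\lambda\|_{L^{-a}(\sigma)}\ge c_\lambda/H .
\]

For the strong type, assume $H,H^*<\infty$ and fix $U=U_{z,t}$. The measures $U^{-a}\sigma$ and $U^{-b}\omega$ are then finite. Let $\rho_\sigma$ and $\rho_\omega$ be medians of $|\cdot-z|$ with respect to them. Suppose $\rho_\omega\le\rho_\sigma$, and put $r=\max\{t,\rho_\omega\}$. Since $U\ge t^{\lambda/2}$,
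\[
\int U^{-b}d\omega\le2\int_{|x-z|\le\rho_\omega}U^{-b}d\omega\le2\,t^{-\lambda b/2}\,\omega(B(z,r)).
\]
For $d\ge\rho_\omega$ we have $(t^2+d^2)^{1/2}\ge\max\{r,d\}\ge(r+d)/2$. Hence
\[
\int U^{-a}d\sigma\le2\int_{|y-z|\ge\rho_\omega}U^{-a}d\sigma\le2^{1+\lambda a}\,t^{\lambda a/2}\int\frac{d\sigma(y)}{(r+|y-z|)^{\lambda a}} .
\]
Together these give $\|U\|_{L^q(\omega)}\|U\|_{L^{p'}(\sigma)}\ge2^{-\lambda-1/a-1/b}/H$. If $\rho_\sigma\le\rho_\omega$, the same argument gives this bound with $H^*$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Here $d\sigma=w^adx$, $d\omega=w^{-b}dx$ and $1/a+1/b=\lambda/n$. Write $[w]=[w]_{p,q}$, so that
\[
[w]=\sup_B|B|^{-\lambda/n}\sigma(B)^{1/a}\omega(B)^{1/b},\qquad1+\frac ba=\frac{p(s-n)}{sp-n}.
\]
By \eqref{eq:simple}, $[w]\lesssim H$, and necessity follows from Proposition~\ref{prop:nec}.

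Assume $[w]<\infty$ and let $B=B(z,r)$. Splitting the integral into dyadic annuli and applying the weight condition on each ball $2^kB$, we get
\begin{equation}\label{eq:sum}
\omega(B)^{a/b}\int\frac{d\sigma(y)}{(r+|y-z|)^{\lambda a}}\le\big(2^\lambda v_n^{\lambda/n}[w]\big)^a\sum_{k\ge0}\Big(\frac{\omega(B)}{\omega(2^kB)}\Big)^{a/b}.
\end{equation}
For $A=2^kB\setminus2^{k-1}B$, H\"older's inequality gives
\[
|A|^{\lambda/n}\le\sigma(A)^{1/a}\omega(A)^{1/b}\le[w]\,|2^kB|^{\lambda/n}\Big(\frac{\omega(A)}{\omega(2^kB)}\Big)^{1/b}.
\]
Thus $\omega(A)\ge\delta\,\omega(2^kB)$ with $\delta=(1-2^{-n})^{\lambda b/n}[w]^{-b}$, and so $\omega(B)\le(1-\delta)^k\omega(2^kB)$. The sum in \eqref{eq:sum} is therefore at most $\max\{1,b/a\}/\delta$. Hence $H\lesssim[w]^{1+b/a}$, and Theorem~\ref{thm:tails} gives the stated bound.

For sharpness we use power weights, as in \cite{HT}. Let $w=|x|^{(n-\varepsilon)/b}$ with $0<\varepsilon<1$. On balls with $|z|\ge2r$ the weight is comparable to a constant, and every other ball lies in $B(0,3r)$. This gives $[w]\approx\varepsilon^{-1/b}$. Since $\lambda a=n+na/b$, the unit ball yields
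\[
H\gtrsim\varepsilon^{-1/b}\Big(\int_{|y|>1}|y|^{-n-\varepsilon a/b}dy\Big)^{1/a}\approx\varepsilon^{-1/a-1/b}\approx[w]^{1+b/a}.
\]
As $\Nw\le1/H$ and $[w]\to\infty$ when $\varepsilon\to0$, the exponent cannot be improved.
\end{proof}

\begin{remark}\label{rem:one}
By symmetry $H^*\lesssim[w]^{1+a/b}$, so Theorem~\ref{thm:tails} recovers the last bound in \eqref{eq:HTmixed}.

Now let $n\ge2$, and suppose that $w$ does not depend on $x_n$. The ball $2^kB$ contains $2^k$ nonoverlapping translates of $B$ in the $x_n$ direction. So $\omega(B)\le2^{-k}\omega(2^kB)$, and likewise for $\sigma$. By \eqref{eq:sum} we get $H\approx H^*\approx[w]$, that is,
\[
C_*(w)\approx[w]_{p,q}^{-1}.
\]
For $w^q=|x_1|^{\varepsilon-1}$ we have $[w^q]_{A_\infty}\to\infty$ as $\varepsilon\to0$. For these weights even the mixed bound in \eqref{eq:HTmixed} loses an unbounded factor.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:SW}]
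By Lemma~\ref{lem:dual}, the inequality is equivalent to $N>0$ for $d\sigma=|y|^{-\beta a}dy$ and $d\omega=|x|^{-\alpha b}dx$.

If $N>0$, then $H<\infty$ and we can use \eqref{eq:simple}. Balls centered at the origin give the first, second and fourth conditions in \eqref{eq:SW}. Small balls centered at a unit vector give $\lambda\le n/a+n/b$, which is then the third condition.

Conversely, assume \eqref{eq:SW}. Then $\beta a<n<(\lambda+\beta)a$, so
\begin{equation}\label{eq:finite}
\int(1+|y|)^{-\lambda a}d\sigma(y)<\infty .
\end{equation}
The expression defining $H$ is invariant under dilations of $(z,r)$, so two cases suffice. If $r=1$ and $|z|\le2$, it is bounded by \eqref{eq:finite}. If $|z|=1$ and $r<1/2$, then $\omega(B(z,r))\lesssim r^n$. In this case \eqref{eq:finite} and $\lambda a\le n+na/b$ give
\[
\int\frac{d\sigma(y)}{(r+|y-z|)^{\lambda a}}\lesssim1+\int_{|u|<1/2}\frac{du}{(r+|u|)^{n+na/b}}\lesssim r^{-na/b}.
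\]
Thus $H<\infty$. By symmetry $H^*<\infty$, and Theorem~\ref{thm:tails} applies.
\end{proof}

\section{Endpoint theorem and best constants}\label{sec:end}
In this section $q=-n/\lambda$. The proof in \cite{HT} averages $I_sf$ over a sublevel set with respect to $\omega$. We improve the constant by averaging with respect to other measures.

\begin{lemma}\label{lem:nu}
Let $K$ be compact with $m=\omega(K)>0$, and put
\[
\rho(y)=\Big(\frac m{v_nM\omega(y)}\Big)^{1/n}.
\]
There is a probability measure $\nu$ on $K$ with $I_s\nu(y)\ge\kappa_{n,\lambda}\,\rho(y)^\lambda$ for all $y\in\R^n$.
\end{lemma}
\begin{proof}
We may consider only those $y$ with $\rho(y)>0$.

\emph{The constant $\min\{1,2^{\lambda-1}\}$.} Let $B(z,R)$ be the smallest ball containing $K$. If $R=0$, take $\nu=\delta_z$. If $R>0$, then $z$ lies in the convex hull of $K\cap\partial B(z,R)$. Otherwise a hyperplane would separate $z$ from this compact set, and moving the center slightly towards the set would give a smaller ball containing $K$. So there is a probability measure $\nu$ on $K\cap\partial B(z,R)$ with barycenter $z$.

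Put $d=|y-z|$. By convexity, $\int|x-y|\,d\nu(x)\ge d$. If $R>0$, we also have
\[
\int|x-y|\,d\nu(x)\ge\frac1R\int(x-y)\cdot(x-z)\,d\nu(x)=R .
\]
The set $K\cup\{y\}$ lies in a ball of radius $R_1=\max\{R,(R+d)/2\}$. Hence $m\le v_nR_1^nM\omega(y)$, and
\[
\rho(y)\le R_1\le\max\{R,d\}\le\int|x-y|\,d\nu(x).
\]
For $\lambda\ge1$, Jensen's inequality gives $I_s\nu(y)\ge\rho(y)^\lambda$. For $\lambda<1$, the bound $|x-y|\le2R_1$ on $K$ gives $I_s\nu(y)\ge(2R_1)^{\lambda-1}R_1\ge2^{\lambda-1}\rho(y)^\lambda$.

\emph{The constant $n/s$.} This is the argument of \cite{HT}. For $\nu=\omega|_K/m$ we have $\nu(B(y,r))\le(r/\rho(y))^n$, so
\[
I_s\nu(y)\ge\lambda\int_0^{\rho(y)}r^{\lambda-1}\Big(1-\frac{r^n}{\rho(y)^n}\Big)dr=\frac ns\,\rho(y)^\lambda .
\]

\emph{The case $n=1$, $\lambda<1$.} Let $f_0$ be the probability density on $(-1,1)$ proportional to $(1-u^2)^{-(1+\lambda)/2}$. This is the equilibrium density of P\'olya and Szeg\H{o}~\cite{PS}; its analogue for $s<n$ is the extremal function in \cite{TW}. It satisfies
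\begin{equation}\label{eq:PS}
\int_{-1}^1|u-u_0|^\lambda f_0(u)\,du=\kappa_{1,\lambda}\qquad(|u_0|\le1).
\end{equation}
To check this for $|u_0|<1$, substitute $u=(u_0+\xi)/(1+u_0\xi)$ and then $\eta=\xi^2$. The unnormalized integral becomes
\[
(1-u_0^2)^{\frac{1+\lambda}2}\int_0^1\frac{\eta^{\frac{\lambda-1}2}(1-\eta)^{-\frac{1+\lambda}2}}{1-u_0^2\eta}\,d\eta=\Gamma\Big(\frac{1+\lambda}2\Big)\Gamma\Big(\frac{1-\lambda}2\Big),
\]
and the normalizing factor is $\sqrt\pi\,\Gamma(\frac{1-\lambda}2)/\Gamma(1-\frac\lambda2)$. The case $|u_0|=1$ follows by continuity.

Define
\[
F(x)=\frac2m\,\omega\big(K\cap(-\infty,x]\big)-1,\qquad X(u)=\min\{x:F(x)\ge u\}\quad(|u|<1).
\]
The map $X$ is nondecreasing, takes values in $K$, and sends $\frac m2\,du$ to $\omega|_K$. Let $\nu$ be the image of $f_0\,du$ under $X$.

Fix $y$ and put $u_0=F(y)$. Note that $X(u')\le y$ if and only if $u'\le u_0$. So if $u'$ is strictly between $u$ and $u_0$, then $X(u')$ lies in the closed interval with endpoints $X(u)$ and $y$. That interval therefore has $\omega$-measure at least $\frac m2|u-u_0|$. It contains $y$, and $v_1=2$, so
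\[
|X(u)-y|\ge\rho(y)\,|u-u_0| .
\]
Now \eqref{eq:PS} gives $I_s\nu(y)\ge\kappa_{1,\lambda}\,\rho(y)^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:end}]
\emph{The inequality.} Let $K\subset\{I_sf<\tau\}$ be compact with $\omega(K)>0$, and take $\nu$ from Lemma~\ref{lem:nu}. By Tonelli's theorem,
\[
\tau\ge\int I_sf\,d\nu=\int f\,I_s\nu\,dy\ge\kappa_{n,\lambda}\Big(\frac{\omega(K)}{v_n}\Big)^{\lambda/n}\int f\,(M\omega)^{1/q}dy .
\]
Inner regularity gives \eqref{eq:FS}. If $w^q\in A_1$, then $M(w^q)\le[w^q]_{A_1}w^q$ almost everywhere, and \eqref{eq:A1} follows.

\emph{Optimality for $\lambda\ge1$ or $n=1$.} Take $w\equiv1$. If $f$ is a probability density on $B(0,1)$, then $I_sf\le(R+1)^\lambda$ on $B(0,R)$. Letting $R\to\infty$ gives $\|I_sf\|_{L^{q,\infty}}\le v_n^{1/q}$, so $\kappa\le1$ in all cases. If $n=1$ and $\lambda<1$, then \eqref{eq:PS} gives $\|I_sf_0\|_{L^{q,\infty}}\le\kappa_{1,\lambda}v_1^{1/q}$. Taking $u_0=0$ in \eqref{eq:PS} also shows that $\kappa_{1,\lambda}<1$.

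\emph{Failure of $\kappa=1$ for $n\ge2$ and $\lambda<1$.} Let $e$ be a unit vector and let $\varepsilon>0$ be small. Put $r_0=1-3\varepsilon$, let $\varsigma$ be the uniform probability measure on the sphere $|x|=r_0$, and set
\[
\omega_0=3n\varepsilon\,(\delta_e+\delta_{-e})+(1-6n\varepsilon)\,\varsigma .
\]
We claim that every ball $B$ of radius $r$ that meets $B(0,2\varepsilon)$ satisfies
\begin{equation}\label{eq:claim}
\omega_0(B)\le r^n .
\end{equation}
This is trivial for $r\ge1$. If $r_0\le r<1$, then $B$ misses one of the points $\pm e$, so $\omega_0(B)\le1-3n\varepsilon\le r_0^n$. If $r<(1-5\varepsilon)/2$, then $B$ misses the support of $\omega_0$.

In the remaining case put $u=r/r_0<1$. The ball meets the sphere in a cap of angular radius at most $\arcsin u$. The $\varsigma$-measure of a cap with that radius is
\[
\gamma(u)=\frac{u^{n-1}\int_0^1\xi^{n-2}(1-u^2\xi^2)^{-1/2}d\xi}{2\int_0^1\xi^{n-2}(1-\xi^2)^{-1/2}d\xi}.
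\]
Thus $\gamma(u)<u^{n-1}/2\le u^n$ for $\frac12\le u<1$, and $\gamma(1)=\frac12$. By continuity there is $d_n>0$ such that $\gamma(u)\le u^n-d_n$ on $[\frac12-d_n,1]$. For small $\varepsilon$, our $u$ lies in this interval, and
\[
\omega_0(B)\le6n\varepsilon+u^n-d_n\le u^n-3n\varepsilon\le r^n .
\]
This proves \eqref{eq:claim}. Fix such an $\varepsilon$.

Let $\mu=\frac12(\delta_{\varepsilon e}+\delta_{-\varepsilon e})$. On the support of $\omega_0$,
\[
I_s\mu\le\tau_0:=\tfrac12\big((1+\varepsilon)^\lambda+(1-\varepsilon)^\lambda\big),
\]
and $\tau_0<1$ by strict concavity. For $0<\delta<\varepsilon/2$, let $\phi$ be a smooth probability density supported in $B(0,\delta)$, and put
\[
f=\mu*\phi,\qquad S=\operatorname{supp}f,\qquad W_1=\omega_0*\phi+\delta .
\]
The function $W_1$ is bounded above and below. By \eqref{eq:claim}, $MW_1\le v_n^{-1}+\delta$ on $S$. The support of $\omega_0*\phi$ is disjoint from $S$, and $I_sf\le\tau_0+(2\delta)^\lambda$ on it.

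For $0<\vartheta\le\delta$, let $W=W_1$ outside $S$ and $W=\vartheta$ on $S$, and put $w=W^{1/q}$. Since $W\le W_1$, the ratio $MW/W$ is at most $(v_n^{-1}+\delta)/\vartheta$ on $S$ and at most $\|W_1\|_\infty/\delta$ outside $S$. For small $\vartheta$ we therefore have $[W]_{A_1}\le(v_n^{-1}+\delta)/\vartheta$. As $\|f\|_{L^1(w)}=\vartheta^{1/q}$, the right side of \eqref{eq:A1} is at least $\kappa(1+v_n\delta)^{1/q}$.

On the other hand, the support of $\omega_0*\phi$ has $W$-measure at least $1$. So the left side of \eqref{eq:A1} is at most $\tau_0+(2\delta)^\lambda$. Letting $\delta\to0$, we conclude that $\kappa\le\tau_0<1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Beckner}
W. Beckner, \emph{Functionals for multilinear fractional embedding}, Acta Math. Sin. (Engl. Ser.) \textbf{31} (2015), 1--28.

\bibitem{CDDFH}
J.~A. Carrillo, M.~G. Delgadino, J. Dolbeault, R.~L. Frank and F. Hoffmann, \emph{Reverse Hardy--Littlewood--Sobolev inequalities}, J. Math. Pures Appl. \textbf{132} (2019), 133--165.

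\bibitem{CLLT}
L. Chen, Z. Liu, G. Lu and C. Tao, \emph{Reverse Stein--Weiss inequalities and existence of their extremal functions}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8429--8450.

\bibitem{DZ}
J. Dou and M. Zhu, \emph{Reversed Hardy--Littlewood--Sobolev inequality}, Int. Math. Res. Not. IMRN (2015), no.~19, 9696--9726.

\bibitem{FL}
R.~L. Frank and E.~H. Lieb, \emph{A new, rearrangement-free proof of the sharp Hardy--Littlewood--Sobolev inequality}, Oper. Theory Adv. Appl. \textbf{219} (2012), 55--67.

\bibitem{GPX}
Q. Guo, Z. Pu and J. Xia, \emph{Some reverse Hardy--Littlewood--Sobolev type inequalities}, arXiv:2608.11818 (2026).

\bibitem{Hersch}
J. Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{HT}
L. Huang and H. Tang, \emph{Sharp weighted bounds for reverse fractional integral operators}, arXiv:2611.15075 (2026).

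\bibitem{HTZ}
L. Huang, H. Tang and C. Zhang, \emph{Endpoint estimates of fractional integral operators when $\alpha>n$}, Bull. Sci. Math. \textbf{199} (2025), 103569.

\bibitem{KRS}
A. Kassymov, M. Ruzhansky and D. Suragan, \emph{Reverse Stein--Weiss, Hardy--Littlewood--Sobolev, Hardy, Sobolev and Caffarelli--Kohn--Nirenberg inequalities on homogeneous groups}, Forum Math. \textbf{34} (2022), 1147--1158.

\bibitem{LMPT}
M.~T. Lacey, K. Moen, C. P\'erez and R.~H. Torres, \emph{Sharp weighted bounds for fractional integral operators}, J. Funct. Anal. \textbf{259} (2010), 1073--1097.

\bibitem{MW}
B. Muckenhoupt and R.~L. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. \textbf{192} (1974), 261--274.

\bibitem{Ngo}
Q.~A. Ng\^o, \emph{All conditions for Stein--Weiss inequalities are necessary}, arXiv:2110.14220 (2021).

\bibitem{NN}
Q.~A. Ng\^o and V.~H. Nguyen, \emph{Sharp reversed Hardy--Littlewood--Sobolev inequality on $\R^n$}, Israel J. Math. \textbf{220} (2017), 189--223.

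\bibitem{PS}
G. P\'olya and G. Szeg\H{o}, \emph{\"Uber den transfiniten Durchmesser (Kapazit\"atskonstante) von ebenen und r\"aumlichen Punktmengen}, J. Reine Angew. Math. \textbf{165} (1931), 4--49.

\bibitem{Sawyer}
E.~T. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{SW}
E.~T. Sawyer and R.~L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. \textbf{114} (1992), 813--874.

\bibitem{TW}
H. Tang and Y. Wang, \emph{Sharp constants for weak estimates of the Riesz potentials}, arXiv:2608.31043 (2026).

\end{thebibliography}
\end{document}
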